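\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the classification of sesqui-regular graphs with smallest eigenvalue at least $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Gebremichel, Rehman, Yang and Koolen classified the connected sesqui-regular graphs with smallest eigenvalue in $[-3,-2)$, large valency and $c\geq9$. We give a short proof of their theorem. It uses neither Hoffman graphs nor root lattices, and the only result it quotes is the Erd\H{o}s--Szekeres bound for Ramsey numbers.
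\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. We write $V$ for the vertex set of a graph $\Gamma$, $A$ for its adjacency matrix and $\lambda_{\min}(\Gamma)$ for the smallest eigenvalue of $A$. A \emph{non-neighbor} of a vertex $x$ is a vertex other than $x$ that is not adjacent to $x$.

For a positive integer $s$, the graph $\Gamma$ is called \emph{$s$-integrable} when $s(A+\lceil-\lambda_{\min}(\Gamma)\rceil I)$ is the Gram matrix of a family of vectors with integer coordinates. The first result on this notion is due to Cameron, Goethals, Seidel and Shult.

\begin{thm}[\cite{CGSS}]\label{thm:cgss}
A connected graph with more than $36$ vertices and smallest eigenvalue at least $-2$ is $1$-integrable.
\end{thm}

Koolen, Yang and Yang found an analogue for the eigenvalue $-3$.

\begin{thm}[\cite{KYY18}]\label{thm:kyy}
A connected graph with smallest eigenvalue at least $-3$ and sufficiently large minimum valency is $2$-integrable.
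\end{thm}

More is true under a regularity assumption. We call $\Gamma$ \emph{sesqui-regular} with parameters $(n,k,c)$ when it has $n$ vertices, every vertex has $k$ neighbors, and every pair of vertices at distance $2$ has $c$ common neighbors. Strongly regular graphs are examples. The examples that matter here come from \emph{Steiner triple systems}, that is, families of $3$-subsets (blocks) of a set of points that cover each pair of points exactly once. The \emph{block graph} of such a system has the blocks as vertices, and two blocks are adjacent when they meet. Two disjoint blocks have $9$ common neighbors.

Koolen, Gebremichel, Yang and Yang bounded $c$ in terms of the smallest eigenvalue.

\begin{thm}[\cite{KGYY}]\label{thm:kgyy}
Fix an integer $\lambda\geq2$. A connected sesqui-regular graph with parameters $(n,k,c)$, smallest eigenvalue at least $-\lambda$ and sufficiently large $k$ satisfies $c\leq\lambda^2(\lambda-1)$ or $n-k-1\leq(\lambda-1)^2/4+1$.
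\end{thm}

For $\lambda=3$, Yang, Gebremichel, Rehman, Yang and Koolen \cite[Theorem 1.4]{YGRYK} sharpened this to the following classification, with an unspecified lower bound on $k$. Our purpose is to give a simpler proof of it. We have not tried to optimize the constant.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a connected sesqui-regular graph with parameters $(n,k,c)$ such that $c\geq9$ and $-3\leq\lambda_{\min}(\Gamma)<-2$. If $k\geq10^{51}$, then $\Gamma$ is $1$-integrable and is one of the following:
\begin{enumerate}[\rm(i)]
\item the block graph of a Steiner triple system, with $c=9$;
\item the complement of a disjoint union of cycles, each of length at least $4$, with $c=k-1$;
\item the complement $K_{\frac n3\times3}$ of a disjoint union of triangles, with $c=k$.
\end{enumerate}
\end{thm}

\begin{re}
As observed in \cite{YGRYK}, this theorem is a counterpart, for sesqui-regular graphs, of the case $\lambda=3$ of Neumaier's classification \cite{Neumaier} of strongly regular graphs with smallest eigenvalue $-\lambda$ and large valency.
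\end{re}

In place of integral vectors we work with the following set systems.

\begin{de}
A \emph{block representation} of $\Gamma$ assigns to each vertex $x$ a set $[x]$ of \emph{points}, called the \emph{block} of $x$, in such a way that:
\begin{enumerate}[(B1)]
\item two distinct vertices are adjacent if and only if their blocks meet;
\item two distinct blocks have at most one point in common;
\item every block either has three points and is assigned to exactly one vertex (a \emph{triple}), or has two points and is assigned to exactly two vertices (a \emph{double}).
\end{enumerate}
\end{de}

Theorem \ref{thm:main} splits into three statements. In each of them, $\Gamma$ is a connected sesqui-regular graph with parameters $(n,k,c)$ such that $c\geq9$ and $-3\leq\lambda_{\min}(\Gamma)<-2$. In particular $\Gamma$ is not complete, so $k\geq c\geq9$.

\begin{thm}\label{thm:dense}
If $n-k-1\leq2$, then $\Gamma$ is $1$-integrable and is as in Theorem \ref{thm:main} {\rm(ii)} or {\rm(iii)}.
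\end{thm}

\begin{thm}\label{thm:structure}
If $k\geq10^{51}$, then $n-k-1\leq2$ or $\Gamma$ has a block representation.
\end{thm}

\begin{thm}\label{thm:steiner}
If $\Gamma$ has a block representation, then $\Gamma$ is $1$-integrable and is as in Theorem \ref{thm:main} {\rm(i)}.
\end{thm}

The proof in \cite{YGRYK} rests on Theorems \ref{thm:cgss} and \ref{thm:kgyy} and on the theory of Hoffman graphs from \cite{JKMT,KYY18}, and it requires a long analysis of signed supports. We use none of these. The main saving comes from two counts. The first (Lemma \ref{lem:count}) is applied twice: it bounds $c$, and it shows that every vertex lies in two large cliques. This gives a representation without signs. The second (Lemma \ref{lem:nodouble}) rules out doubles in a few lines. The corresponding step in \cite{YGRYK}, Claim 3.4, takes eight lemmas. We do not reprove the auxiliary Theorems 1.6 and 1.8 of \cite{YGRYK}, which hold for all valencies.

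Several ingredients are adapted from earlier work, although all are proved here. Finding large cliques by Ramsey's theorem and enlarging them to quasi-cliques goes back to Hoffman \cite{Hoffman73,Hoffman77} and to Kim, Koolen and Yang \cite{KKY}. The matrix $B-3I$ of Section \ref{sec:structure} is the special matrix of Woo and Neumaier \cite{WN}, and Lemma \ref{lem:B} is a finite form of the Hoffman--Ostrowski limit theorem (see \cite{JKMT}). That $c$ is bounded unless $n-k-1\leq2$, and that quasi-cliques are then cliques, was shown in \cite{YK,KGYY}. Our passage from $B$ to a block representation is a special case of the structure theory in \cite{KYY19,KGLY}. From \cite{YGRYK} we take the vectors in Section \ref{sec:dense}, the count \eqref{eq:c} and, in unsigned form, Lemma \ref{lem:star}.

Sections \ref{sec:dense} and \ref{sec:steiner} contain the proofs of Theorems \ref{thm:dense} and \ref{thm:steiner}. Quasi-cliques are needed only for Theorem \ref{thm:structure}, which is proved in Section \ref{sec:structure}.

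\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

Let $\bar A=J-I-A$ be the adjacency matrix of the complement $\bar\Gamma$, where $J$ is the all-ones matrix. If $\bar\Gamma$ had valency at most $1$, then $A+2I=J+(I-\bar A)$ would be positive semidefinite, contrary to $\lambda_{\min}(\Gamma)<-2$. So $n=k+3$ and $\bar\Gamma$ is a disjoint union of cycles.

Two consecutive vertices on one of these cycles have $n-3=k$ common neighbors in $\Gamma$ if the cycle is a triangle, and $n-4=k-1$ otherwise. In both cases they are at distance $2$ in $\Gamma$. Hence either all the cycles are triangles and $c=k$, or none is and $c=k-1$.

Orient the cycles and let $x^+$ be the successor of $x$. If $\mathbf e$ and $\mathbf e_x$ $(x\in V)$ form the standard basis of $\mathbb Z^{n+1}$, then the vectors $\mathbf e+\mathbf e_x-\mathbf e_{x^+}$ have Gram matrix $J+2I-\bar A=A+3I$. Thus $\Gamma$ is $1$-integrable. \qed

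\section{Proof of Theorem \ref{thm:steiner}}\label{sec:steiner}

Fix a block representation of $\Gamma$. For distinct points $p$ and $q$, let $r_p$ be the number of vertices whose block contains $p$, and let $r_{pq}$ be the number whose block contains both $p$ and $q$. By (B2) and (B3), $r_{pq}\leq2$, with equality exactly when $\{p,q\}$ is a double. We have
\begin{align}
\sum_{p\in[x]}r_p&=k+3 &&\text{for every vertex $x$},\label{eq:k}\\
\sum_{p\in[x],\,q\in[y]}r_{pq}&=c &&\text{for $x$ and $y$ at distance $2$}.\label{eq:c}
\end{align}
Indeed, if $[x]$ is a triple, the first sum counts $x$ three times and each neighbor of $x$ once. If $[x]$ is a double, it counts the two vertices with block $[x]$ twice each and the other $k-1$ neighbors of $x$ once. For \eqref{eq:c}, the block of a common neighbor of $x$ and $y$ meets each of the disjoint blocks $[x]$ and $[y]$ in exactly one point.

Since $\Gamma$ is connected, regular and not complete, every vertex is at distance $2$ from some vertex.

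\begin{lem}\label{lem:star}
Suppose that $[x]$ is a double and that $y$ is at distance $2$ from $x$. Then $[y]$ is a triple, and some point of $[x]$ forms a double with each of the three points of $[y]$.
\end{lem}
\begin{proof}
If $[y]$ were a double, \eqref{eq:c} would give $c\leq8$. So vertices at distance $2$ never both have doubles as blocks, and $[y]$ is a triple. The six terms in \eqref{eq:c} sum to at least $9$, so at least three of the pairs $\{p,q\}$ with $p\in[x]$ and $q\in[y]$ are doubles. No two of these doubles are disjoint, as they would then belong to non-adjacent vertices with the common neighbor $x$. Finally, three pairwise intersecting edges of $K_{2,3}$ have a common end in the part of size $2$.
\end{proof}

\begin{lem}\label{lem:nodouble}
There are no doubles.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{lem:star} gives a point $p$ and a triple $[y]=\{q_1,q_2,q_3\}$ such that each $\{p,q_i\}$ is a double. By \eqref{eq:k},
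\[
r_p+r_{q_i}=k+3=r_{q_1}+r_{q_2}+r_{q_3}\qquad(i=1,2,3).
\]
Hence $r_{q_i}=r$ and $r_p=2r$, where $r=(k+3)/3$.

Let $x$ be a vertex with block $\{p,q_1\}$. Let $z$ be any of the $r-3$ vertices whose block contains $q_2$ and is neither $\{p,q_2\}$ nor $[y]$. By (B2), $[z]$ contains neither $p$ nor $q_1$. As $y$ is adjacent to $x$ and $z$, these two vertices are at distance $2$. By Lemma \ref{lem:star}, $[z]$ is a triple, and $p$ or $q_1$ forms a double with each of its points. It must be $p$, because $\{q_1,q_2\}\subset[y]$ is not a double.

These $r-3$ triples and $[y]$ pairwise meet only in $q_2$. They therefore cover $2r-3$ points, each forming a double with $p$. So $2r=r_p\geq2(2r-3)$. This gives $r\leq3$ and $k\leq6$, whereas $k\geq9$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:steiner}}]
Call two points \emph{joined} if some block contains both. All blocks are triples, so \eqref{eq:c} has nine terms, each at most $1$. Hence $c=9$, and whenever $x$ and $y$ are at distance $2$, every point of $[x]$ is joined to every point of $[y]$. In particular, every point lies in at least three blocks.

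We show that being joined is transitive. Suppose that $p,q\in[x]$ and $q,u\in[y]$, but $p$ is not joined to $u$. Then $p\notin[y]$, and at most two blocks through $p$ meet $[y]$, one for each point of $[y]\setminus\{u\}$. So there is a block $[z]$ through $p$ that is disjoint from $[y]$. The vertices $z$ and $y$ have the common neighbor $x$, so they are at distance $2$. Thus $p$ is joined to $u$, a contradiction.

As $\Gamma$ is connected, it follows that all points are joined. By (B1) and (B2), the blocks form a Steiner triple system with block graph $\Gamma$. Their characteristic vectors have Gram matrix $A+3I$, so $\Gamma$ is $1$-integrable.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

Put $L=10^6$ and $R=10^{49}$. Erd\H{o}s and Szekeres \cite{ES} proved that a graph with at least $\binom{a+b-2}{a-1}$ vertices contains $a$ pairwise non-adjacent vertices or a clique of size $b$. Since $\binom{L+8}{9}<R$, any $R$ vertices include ten pairwise non-adjacent vertices or a clique of size $L$.

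\subsection{Quasi-cliques}

This subsection uses only the hypothesis $\lambda_{\min}(\Gamma)\geq-3$, which says that the form
\[
\langle f,g\rangle=f^{T}(A+3I)g\qquad(f,g\in\mathbb R^V)
\]
is positive semidefinite. Let $\chi_S$ be the characteristic vector of $S\subseteq V$, and write $\chi_x=\chi_{\{x\}}$, $f(S)=\sum_{x\in S}f(x)$ and $|f|=\sum_{x\in V}|f(x)|$.

\begin{lem}\label{lem:forbidden}
Let $x$ be a vertex.
\begin{enumerate}[\rm(i)]
\item The vertex $x$ does not have ten pairwise non-adjacent neighbors.
\item If $S$ is a set of $13$ neighbors of $x$ and $T$ is a set of $13$ non-neighbors of $x$, then some vertex of $S$ is not adjacent to some vertex of $T$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For a set $S$ of ten such neighbors, $f=\chi_S-3\chi_x$ has $\langle f,f\rangle=30-60+27<0$.

(ii) Suppose not, and put $g=\chi_S-\chi_T$. Then $\langle g,g\rangle\leq2\cdot13\cdot15-2\cdot13^2=52$ and $\langle g,\chi_x\rangle=13$. So $f=g-4\chi_x$ has $\langle f,f\rangle\leq52-104+48<0$.
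\end{proof}

\begin{de}
A \emph{quasi-clique} is a set $Q$ of at least $L$ vertices such that each vertex in $Q$ has at most $12$ non-neighbors in $Q$, and each vertex outside $Q$ has at most $12$ neighbors in $Q$.
\end{de}

Two distinct quasi-cliques $Q$ and $Q'$ satisfy
\begin{equation}\label{eq:meet}
|Q\cap Q'|\leq24,
\end{equation}
because a vertex lying in just one of them has at most $12$ neighbors and at most $12$ non-neighbors in $Q\cap Q'$.

\begin{lem}\label{lem:cover}
Every clique with at least $L$ vertices is contained in a quasi-clique. Consequently, each vertex $x$ has fewer than $R$ neighbors outside the union of the quasi-cliques containing $x$.
\end{lem}
\begin{proof}
Let $C$ be such a clique, and let $Q\supseteq C$ be the set of vertices with at most $12$ non-neighbors in $C$. By Lemma \ref{lem:forbidden} (ii), a vertex outside $Q$ has at most $12$ neighbors in $C$. Also, any $14$ or fewer vertices of $Q$ have at least $L-14\cdot13\geq25$ common neighbors in $C$.

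If $x\in Q$ has a set $T$ of $13$ non-neighbors in $Q$, let $S$ consist of $13$ common neighbors of $T\cup\{x\}$. If $x\notin Q$ has a set $S$ of $13$ neighbors in $Q$, let $T$ consist of $13$ common neighbors of $S$ in $C$ that are not adjacent to $x$. Either case contradicts Lemma \ref{lem:forbidden} (ii), so $Q$ is a quasi-clique.

By Lemma \ref{lem:forbidden} (i), any $R$ neighbors of a vertex $x$ include a clique $C$ of size $L$. The clique $C\cup\{x\}$ lies in a quasi-clique, which proves the second assertion.
\end{proof}

Define the integral matrix
\[
B=A+3I-\sum_Q\chi_Q\chi_Q^T,\qquad\text{so that}\qquad f^TBf=\langle f,f\rangle-\sum_Qf(Q)^2,
\]
where $Q$ runs over all quasi-cliques.

\begin{lem}\label{lem:B}
Each vertex lies in at most three quasi-cliques, and $f^TBf\geq0$ for every $f\in\mathbb Z^V$ with $|f|\leq15$.
\end{lem}
\begin{proof}
For a quasi-clique $Q$ put $e_Q=\chi_Q/|Q|$. By the definition of a quasi-clique, $\langle\chi_x,e_Q\rangle$ is within $12/L$ of $\chi_Q(x)$ for every vertex $x$. Averaging over $x\in Q'$ and using \eqref{eq:meet}, we see that $\langle e_{Q'},e_Q\rangle$ is within $36/L$ of $1$ if $Q'=Q$, and within $36/L$ of $0$ otherwise.

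Let $f\in\mathbb Z^V$ and let $\mathcal F$ be a set of quasi-cliques. Put $s=\sum_{Q\in\mathcal F}|f(Q)|$ and $g=f-\sum_{Q\in\mathcal F}f(Q)e_Q$. Expanding gives
\[
0\leq\langle g,g\rangle\leq\langle f,f\rangle-\sum_{Q\in\mathcal F}f(Q)^2+\frac{24|f|s+36s^2}{L}.
\]
If $|f|+s\leq60$, the last term is at most $36\cdot60^2/L<1$. The other terms are integers, so in this case
\[
\langle f,f\rangle\geq\sum_{Q\in\mathcal F}f(Q)^2.
\]
Taking $f=\chi_x$ and four quasi-cliques containing $x$ would give $3\geq4$, so there are at most three. Now let $|f|\leq15$ and let $\mathcal F$ consist of all quasi-cliques. Then $s\leq3|f|\leq45$, and we obtain $f^TBf\geq0$.
\end{proof}

\subsection{Sesqui-regular graphs and quasi-cliques}

From now on $\Gamma$ is as in Theorem \ref{thm:structure}, so $k\geq100R$. By Lemmas \ref{lem:cover} and \ref{lem:B},
\begin{equation}\label{eq:big}
\text{every vertex lies in a quasi-clique with more than $(k-R)/3\geq0.33k$ vertices.}
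\end{equation}

\begin{lem}\label{lem:whole}
If $V$ is a quasi-clique, then $n-k-1\leq2$.
\end{lem}
\begin{proof}
By \eqref{eq:meet} there is no other quasi-clique, so $B=A+3I-J=2I-\bar A$. Suppose that $\bar\Gamma$ has valency at least $3$. In $\bar\Gamma$, choose a vertex $x$, three neighbors $y_1,y_2,y_3$ of $x$, and for each $y_i$ two neighbors other than $x$. Let $f$ be $3$ at $x$, $2$ at each $y_i$, $1$ at the remaining chosen vertices, and $0$ elsewhere. Then $|f|\leq15$ and $\bar Af\geq2f$ entrywise, with strict inequality at each $y_i$. Hence $f^TBf<0$, contrary to Lemma \ref{lem:B}.
\end{proof}

\begin{lem}\label{lem:count}
Let $Q\neq V$ be a quasi-clique and let $m\leq12$. If each vertex outside $Q$ has at most $m$ neighbors in $Q$, then
\[
(|Q|-25)(c-m)\leq mk.
\]
\end{lem}
\begin{proof}
We may assume $c>m$. As $\Gamma$ is connected, there is an edge $uw$ with $u\in Q$ and $w\notin Q$. At least $|Q|-13-12$ vertices of $Q$ are adjacent to $u$ and not to $w$. Each of them is at distance $2$ from $w$, and so is adjacent to at least $c-m$ neighbors of $w$ outside $Q$. On the other hand, $w$ has at most $k$ neighbors outside $Q$, and each has at most $m$ neighbors in $Q$.
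\end{proof}

\begin{lem}\label{lem:two}
If $V$ is not a quasi-clique, then every quasi-clique is a clique, and every vertex lies in at least two quasi-cliques.
\end{lem}
\begin{proof}
By \eqref{eq:big}, some quasi-clique $Q$ has $|Q|-25\geq k/4$. Lemma \ref{lem:count} with $m=12$ gives $c\leq60$. Two non-adjacent vertices of a quasi-clique would have at least $L-26>60$ common neighbors. So all quasi-cliques are cliques.

Now suppose that some vertex lies in only one quasi-clique $Q$. By Lemma \ref{lem:cover}, $|Q|-1>k-R\geq0.99k$. Hence every vertex of the clique $Q$ has fewer than $R$ neighbors outside $Q$.

Let $u\notin Q$. By \eqref{eq:big}, $u$ lies in a quasi-clique $Q'$ with $|Q'|>33R$. A vertex of $Q\cap Q'$ would have at least $|Q'|-24>R$ neighbors outside $Q$, so $Q\cap Q'=\emptyset$. If $u$ had a set $S$ of five neighbors in $Q$, then $f=\chi_S-2\chi_u$ would satisfy
\[
f^TBf\leq\langle f,f\rangle-f(Q)^2-f(Q')^2=(35-20+12)-25-4<0,
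\]
contrary to Lemma \ref{lem:B}. So Lemma \ref{lem:count} applies with $m=4$. As $c\geq9$, it gives $5(0.99k-25)\leq4k$, which is false.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:structure}}]
By Lemma \ref{lem:whole} we may assume that $V$ is not a quasi-clique. Then every vertex $x$ lies in three or two quasi-cliques, and $B_{xx}$ is $0$ or $1$ accordingly. For $x\neq y$ we have $B_{xy}=A_{xy}-t(x,y)$, where $t(x,y)$ is the number of quasi-cliques containing both $x$ and $y$.

If $f\in\mathbb Z^V$ satisfies $|f|\leq2$ and $f^TBf=0$, then $Bf=0$. Indeed, Lemma \ref{lem:B} applied to $f\pm\chi_z$ gives $2|(Bf)(z)|\leq B_{zz}\leq1$ for every $z$. In particular, row $x$ of $B$ vanishes when $B_{xx}=0$. Suppose next that $x\neq y$ and $B_{xy}=\varepsilon\neq0$. Then $B_{xx}=B_{yy}=1$, and Lemma \ref{lem:B} applied to $\chi_x\pm\chi_y$ shows that $\varepsilon=\pm1$. Taking $f=\chi_x-\varepsilon\chi_y$ yields
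\begin{equation}\label{eq:rows}
B_{xz}=\varepsilon B_{yz}\qquad\text{for all }z\in V.
\end{equation}

Call $x$ and $y$ \emph{mates} if $B_{xy}=-1$. Since quasi-cliques are cliques, mates are adjacent and have $t(x,y)=2$. Thus they lie in the same two quasi-cliques and in no others. For any third vertex $z$, \eqref{eq:rows} then gives
\[
2B_{xz}=B_{xz}-B_{yz}=A_{xz}-A_{yz}\in\{-1,0,1\},
\]
so $B_{xz}=0$. In particular, a vertex has at most one mate.

Let $W$ be the set of vertices $x$ that have $B_{xx}=1$ and no mate. By the above, $B_{xy}=1$ with $x\neq y$ occurs only for $x,y\in W$. By \eqref{eq:rows}, the condition $B_{xy}=1$ is an equivalence relation on $W$. Take one point for each quasi-clique and one further point for each equivalence class. Let $[x]$ consist of the points whose quasi-clique or class contains $x$.

Mates are adjacent and have the same block, of size $2$. A vertex without a mate has a block of size $3$. If $x$ and $y$ are distinct and are not mates, then
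\[
|[x]\cap[y]|=t(x,y)+B_{xy}=A_{xy}.
\]
Hence (B1)--(B3) hold.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:main}}]
By Theorem \ref{thm:structure}, either $n-k-1\leq2$ or $\Gamma$ has a block representation. Apply Theorem \ref{thm:dense} in the first case and Theorem \ref{thm:steiner} in the second.
\end{proof}

\end{document}
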